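\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Real zeros of de Branges random functions]{Sharp bounds and rigidity for the real zeros of de Branges random functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
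We compare the real zeros of the Gaussian function of a de Branges space with the nodes of an orthonormal basis of reproducing kernels. With no assumption on the space, and up to an absolute additive error, the averaged number of real zeros lies between $1/\sqrt3$ and $1$ times the averaged number of nodes. Both constants are sharp, and the lower one is attained asymptotically if and only if the kernel is close to the cardinal sine around most nodes. In dimension $n$ the expected number of real zeros is at least $\sqrt{(n^2-1)/3}$, and we find all extremal spaces. These results cover random orthogonal polynomials for arbitrary measures. We also give a local and stable form of the rigidity theorem of Antezana, Marzo and Olsen.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $E=A-\im B$, with $A$ and $B$ real entire, be a Hermite-Biehler function without real zeros. Thus $\Theta=(A+\im B)/(A-\im B)$ is a meromorphic inner function in the upper half-plane $\C_+$, and $q=-A/B$ maps $\C_+$ into itself. The de Branges space $H(E)$, see \cite{dB}, is the Hilbert space of entire functions with reproducing kernel
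\begin{equation}\label{kernel}
K(z,w)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{\pi(z-\bar w)}
=\frac{B(z)B(\bar w)}{\pi}\,\frac{q(z)-q(\bar w)}{z-\bar w}.
\end{equation}
It has finite dimension $n$ exactly when $\Theta$ is a Blaschke product of degree $n$. We always assume that $2\le\dim H(E)\le\infty$.

On $\R$ we write $E=|E|\e^{-\im\phi}$, where the phase $\phi$ is real analytic and $\phi'>0$. Then $\Theta=\e^{2\im\phi}$, $q=-\cot\phi$, and the normalized kernel is
\begin{equation}\label{corr}
C(s,t):=\frac{K(s,t)}{\sqrt{K(s,s)K(t,t)}}=\frac{\sin(\phi(s)-\phi(t))}{\sqrt{\phi'(s)\phi'(t)}\,(s-t)},\qquad s,t\in\R.
\end{equation}
We call \emph{nodes} the points $\omega_j$ where $\phi\in\pi\Z$, and number them in increasing order. After multiplying $E$ by a unimodular constant, which does not change $K$, we may assume that the functions $k_j=K(\cdot,\omega_j)/\sqrt{K(\omega_j,\omega_j)}$ form an orthonormal basis \cite[p.~55]{dB}. Parseval's identity then reads
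\begin{equation}\label{parseval}
\frac{q(z)-q(w)}{z-w}=\sum_j\frac{m_j}{(z-\omega_j)(w-\omega_j)},\qquad m_j=\frac1{\phi'(\omega_j)}.
\end{equation}

Antezana, Marzo and Olsen \cite{AMO} introduced the de Branges Gaussian analytic function (GAF)
$$F=\sum_j a_jk_j,$$
where the $a_j$ are independent real standard normal variables. Its covariance is $K$. Let $\rho=\rho^E$ be the first intensity of its real zeros, so that $\int_I\rho$ is the expected number of zeros in $I\subset\R$. The main results of \cite{AMO} are a formula and a rigidity theorem. The formula \cite[Theorem 1.5]{AMO} is
\begin{equation}\label{AMOformula}
\pi^2\rho^2=\frac{(\phi')^2}{3}+\frac{S\phi}{6}=\frac{Sq}{6},
\qquad Sf=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2,
\end{equation}
where the second equality is the chain rule for the Schwarzian derivative. The rigidity theorem \cite[Theorem 1.9]{AMO} is a real counterpart of a theorem of Sodin \cite{So}. It says that two spaces with the same intensity on $\R$ are \emph{equivalent}, that is, $K_2(z,w)=U(z)K_1(z,w)\overline{U(w)}$ for a zero-free entire function $U$.

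The term $S\phi$ has no fixed sign, and it may dominate or nearly cancel the other term. Hence \eqref{AMOformula} does not by itself tell how many real zeros there are. In the Paley-Wiener space there are $1/\sqrt3$ real zeros per node. In \cite[Proposition 3.2]{AMO} it is shown that $\rho\simeq\phi'$ if $\phi'\dif x$ is locally doubling, and \cite[Remark 2.2]{AMO} gives a general lower bound with an unspecified constant.

The constant $1/\sqrt3$ is also familiar from random orthogonal polynomials, which are de Branges GAFs of finite dimension $n$. Lubinsky, Pritsker and Xie \cite{LPX} proved that they have $n/\sqrt3+o(n)$ expected real zeros for a large class of absolutely continuous measures. They also obtained an asymptotic lower bound on intervals where the density of the measure is positive almost everywhere. For exponential weights and for non-Gaussian coefficients, see \cite{LPX2,DNV}. These results rest on asymptotics for the kernel, and so they require hypotheses on the measure. We show that the constant $1/\sqrt3$ comes from an inequality that holds in every de Branges space, and we determine when it is attained.

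\subsection{Results}
By a \emph{tent} we mean a function $T(x)=(1-|x-x_0|/h)_+$ with $x_0\in\R$ and $h>0$. Put
$$N(T)=\int_\R T\rho\dif x,\qquad \Phi(T)=\frac1\pi\int_\R T\phi'\dif x.$$
Thus $N(T)$ is the expected number of zeros in $(x_0-r,x_0+r)$, averaged over $0<r<h$. In the same way $\Phi(T)$ counts nodes, since $|\Phi(T)-\sum_jT(\omega_j)|\le1$.

\begin{thm}\label{bounds}
For every de Branges space and every tent $T$,
$$\frac{\Phi(T)}{\sqrt3}-1\le N(T)\le\Phi(T)+2.$$
The factors $1/\sqrt3$ and $1$ are best possible.
\end{thm}

This follows from an integrated form of \eqref{AMOformula} in which the Schwarzian term is replaced by a nonnegative one (Proposition \ref{formula}). Some averaging is necessary, as both inequalities fail for indicator functions of intervals, whatever the additive constants (Section \ref{lacunary}).

In finite dimension we find the exact minimum. The extremal spaces are recognized from a single number, the total mass of $\rho$.

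\begin{thm}\label{finite}
If $\dim H(E)=n<\infty$, then the expected number of real zeros satisfies
$$\int_\R\rho\dif x\ge\sqrt{\frac{n^2-1}{3}}.$$
Equality holds if and only if $H(E)$ is equivalent to $H((z-\bar w)^n)$ for some $w\in\C_+$.
\end{thm}

The value for $E=(z+\im a)^n$ was computed as an example in \cite[Section 3.5]{AMO}. Next we describe the spaces, of finite or infinite dimension, that nearly attain the lower bound. We write $\sinc t=\sin(\pi t)/(\pi t)$.

\begin{defn}
A node $\omega$ is \emph{$\eps$-regular} if there is $\tau>0$ such that
$$|C(\omega+\tau s,\omega+\tau t)-\sinc(s-t)|\le\eps\qquad\text{for } s,t\in[-1/\eps,1/\eps].$$
We let $\Phi_\eps(T)$ be the sum of $T(\omega)$ over the nodes that are not $\eps$-regular.
\end{defn}

\begin{thm}\label{stability}
The following estimates hold for all de Branges spaces and all tents.
\begin{itemize}
\item[(i)] For each $\eps>0$ there is $c>0$, depending only on $\eps$, such that
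$$N(T)\ge\frac{\Phi(T)}{\sqrt3}+c\,\Phi_\eps(T)-2.$$
\item[(ii)] For each $\eta>0$ there are $\eps,c'>0$, depending only on $\eta$, such that
$$N(T)\le\Big(\frac1{\sqrt3}+\eta\Big)\Phi(T)+\Phi_\eps(T)+c'.$$
\end{itemize}
In particular, along any sequence of spaces and tents with $\Phi(T)\to\infty$, we have $N(T)/\Phi(T)\to1/\sqrt3$ if and only if $\Phi_\eps(T)/\Phi(T)\to0$ for every $\eps>0$.
\end{thm}

So the $1/\sqrt3$ law is equivalent to bulk universality at most nodes. The criteria for universality of Eichinger, Luki\'c, Simanek and Woracek \cite{ELS,ELW} are of a different kind: they concern a fixed point and the local behaviour of the spectral measure there. In Section \ref{polynomials} we use Theorem \ref{stability} to weaken the hypotheses of \cite[Theorem 2.1]{LPX}, and to show that the $1/\sqrt3$ law fails for every measure with porous support.

The proof of Theorem \ref{stability} needs a version of the rigidity theorem of \cite{AMO} in which equality on $\R$ is relaxed to weak convergence on one interval.

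\begin{thm}\label{continuity}
Let $H(E)$ and $H(E_n)$, $n\ge1$, be de Branges spaces, and let $I$ be a nonempty open interval. The following are equivalent.
\begin{itemize}
\item[(i)] $\int_J\rho^{E_n}\to\int_J\rho^E$ for every compact interval $J\subset I$.
\item[(ii)] $\rho^{E_n}\to\rho^E$ locally uniformly on $I$.
\item[(iii)] $C_n\to C$ locally uniformly on $I\times I$.
\end{itemize}
If they hold, there are automorphisms $M_n$ of $\C_+$ and zero-free holomorphic functions $U_n$ on $\C_+$ such that, locally uniformly for $z,w\in\C_+$,
$$M_n(q_n(z))\to q(z),\qquad U_n(z)K_n(z,w)\overline{U_n(w)}\to K(z,w).$$
\end{thm}

\subsection{Structure of the paper}
Section 2 expresses $\rho$ through the hyperbolic derivative of $\Theta$ and proves the inequalities in Theorem \ref{bounds}. Section 3 contains examples, including those that show sharpness, and the applications to orthogonal polynomials. Theorems \ref{finite}, \ref{stability} and \ref{continuity} are proved in Section 4, which does not depend on Section 3.

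\subsection{Notation}
We write $z=x+\im y$ and $\mathbf e_2=(0,1)$. The operators $\nabla$, $\dv$ and $\Delta$ are Euclidean. Hyperbolic quantities refer to curvature $-1$, that is, to the metric $|\mathrm dz|/y$ on $\C_+$. Objects attached to $E_n$ carry the index $n$.

\section{The first intensity function}

\subsection{The hyperbolic derivative}
On $\C_+$ define
$$D=\frac{2y|\Theta'|}{1-|\Theta|^2}=\frac{y|q'|}{\Im q},\qquad u=-\log D,\qquad G=\log\frac{1-|\Theta|^2}{y}.$$
Since $\dim H(E)\ge2$, the Schwarz-Pick lemma gives $D<1$. The set $Z=\{D=0\}$ of critical points of $\Theta$ in $\C_+$ has no finite accumulation point.

Part (a) of the next lemma is the Gauss curvature equation, see \cite{KR}. Part (b) is the infinitesimal Schwarz-Pick lemma for derivatives, see \cite{Be}.

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] On $\C_+\setminus Z$ we have $\Delta u=\Delta G=(1-D^2)/y^2$.
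\item[(b)] On $\C_+\setminus Z$ we have $|\nabla D|\le(1-D^2)/y$.
\item[(c)] The functions $G$ and $\sqrt{1-D^2}/y$ are smooth up to $\R$. On $\R$,
$$\partial_yG=-2\phi',\qquad \frac{\sqrt{1-D^2}}{y}=2\pi\rho>0.$$
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from $\Delta\log(1-|\Theta|^2)=-D^2/y^2$ and $u=G-\log|2\Theta'|$.

By conformal invariance, it suffices to check (b) at the origin for a self-map $c_1\zeta+c_2\zeta^2+\cdots$ of the unit disc. There $D=|c_1+2c_2\zeta|+O(|\zeta|^2)$. The hyperbolic gradient of $D$ at $0$ thus has length $|c_2|$, and $|c_2|\le1-|c_1|^2$.

For (c), extend $\phi$ holomorphically to a neighbourhood of $\R$. Then
$$G=\log\frac{2\sinh(2\Im\phi)}{y}-2\Im\phi,\qquad D=\frac{2y|\phi'|}{\sinh(2\Im\phi)}.$$
Both $D$ and the first term of $G$ are real analytic near $\R$ and even in $y$. This gives the value of $\partial_yG$. With derivatives taken at $x$, we have
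$$\Im\phi(z)=\phi'y-\tfrac16\phi'''y^3+O(y^5),\qquad |\phi'(z)|^2=\phi'^2+(\phi''^2-\phi'\phi''')y^2+O(y^4).$$
Hence, by \eqref{AMOformula},
$$1-D^2=\big(\tfrac43\phi'^2+\tfrac23S\phi\big)y^2+O(y^4)=4\pi^2\rho^2y^2+O(y^4).$$
Finally, (b) gives $\partial_y\log(1-D)\le2/y$. So the positive function $(1-D)/y^2$ is nonincreasing in $y$, and its limit $2\pi^2\rho^2$ at $y=0$ is positive.
\end{proof}

For $q=-\cot az$ one finds $D=2ay/\sinh 2ay$. This suggests defining $Y>0$ on $\C_+\setminus Z$ by
$$D=\frac{Y}{\sinh Y},$$
and measuring the distance to the Paley-Wiener case by the variation of $Y/y$. With $L(t)=\coth t-1/t>0$, we put
$$\delta=L(Y)D^2\,\Big|\nabla\log\frac Yy\Big|^2,\qquad
\kappa=\Delta\Big(G+\log\big(1+\sqrt{1-D^2}\big)\Big).$$
Up to a constant factor, $\kappa$ is Feldheim's density of nonreal zeros \cite{Fe}. We only need that $\kappa\ge0$, which can be seen directly. Let $s=\sqrt{1-D^2}$. The first two derivatives of $\log(1+s)$ with respect to $u$ are $(1-s)/s$ and $-D^2/s^3$, so Lemma \ref{basic} yields
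$$\kappa=\frac1{s^3}\Big(\frac{(1-D^2)^2}{y^2}-|\nabla D|^2\Big)\ge0.$$

Both $\delta$ and $\kappa$ depend only on $D$. They therefore make sense when $q$ is any holomorphic self-map of $\C_+$ other than a constant or an automorphism, and they do not change if $q$ is followed by an automorphism. The measures $\delta\dif x\dif y$ and $\kappa\dif x\dif y$ are preserved by the changes of variable $z\mapsto x_0+hz$.

\begin{lem}\label{vanishing}
Let $f$ be such a self-map. If its function $\delta$ vanishes on a nonempty open set, then $f(z)=\beta-\alpha\cot(az-\gamma)$ with $a,\alpha>0$ and $\beta,\gamma\in\R$.
\end{lem}

\begin{proof}
On a small disc, $Y=2ay$ for some $a>0$. There $f$ and $-\cot az$ induce the same pull-back of the hyperbolic metric. A holomorphic local isometry of $\C_+$ is the restriction of an automorphism $M$, so $f=M(-\cot az)$. Now write $M$ as a rotation about $\im$ followed by an affine map. The rotation only shifts the argument of the cotangent.
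\end{proof}

\subsection{An integrated formula for the intensity}
For the tent $T$ with parameters $x_0,h$, let $\Pi=(x_0-h,x_0+h)\times(0,h)$. We regard $T$ as a function on $\Pi$ that does not depend on $y$.

\begin{prop}\label{formula}
For every de Branges space and every tent,
\begin{align}
\Big|N(T)-\frac{\Phi(T)}{\sqrt3}-\frac1{2\sqrt3\,\pi}\iint_\Pi T\delta\dif x\dif y\Big|&\le1,\label{lower}\\
\Big|N(T)-\Phi(T)+\frac1{2\pi}\iint_\Pi T\kappa\dif x\dif y\Big|&\le2.\label{upper}
\end{align}
\end{prop}

Since $\delta,\kappa\ge0$, this implies the inequalities in Theorem \ref{bounds}. Both estimates come from the following form of the divergence theorem.

\begin{lem}\label{green}
Let $p$ and $b$ take values in $[0,1]$. Suppose that $p$ and $b/y$ are smooth on $(\C_+\cup\R)\setminus Z$ and that $|\nabla p|\le1/y$. If the divergence of the field
$$W=(W_1,W_2)=\nabla(G+p)+\frac by\,\mathbf e_2$$
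does not change sign, then
$$\Big|\int_\R T(x)W_2(x)\dif x+\iint_\Pi T\dv W\dif x\dif y\Big|\le10.$$
\end{lem}

\begin{proof}
By scaling, we take $x_0=0$ and $h=1$. The field is bounded on $\Pi$, so small circles around the points of $Z$ contribute nothing in the limit. Thus the expression to be estimated equals
$$\int_\R T(x)W_2(x+\im)\dif x+\iint_\Pi T'W_1\dif x\dif y.$$
Let $P=\log(1-|\Theta|^2)+p$, so that $W=\nabla P+(b-1)\mathbf e_2/y$. We have
$$|\nabla\log(1-|\Theta|^2)|=|\Theta|D/y\le1/y.$$
Hence $|W|\le3/y$, and the first integral is at most $3$ in absolute value. The second equals
$$\int_0^1\big(2P(\im y)-P(1+\im y)-P(-1+\im y)\big)\dif y.$$
The function $\log(1-|\Theta|^2)$ is $1$-Lipschitz for the hyperbolic metric, and the distance from $\im y$ to $\pm1+\im y$ is $2\arsinh(1/(2y))$. So the absolute value of this integral is at most
$$2+4\int_0^1\arsinh\frac1{2y}\dif y=2+4\arsinh\tfrac12+2\arsinh2<7.\qedhere$$
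\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
For \eqref{upper}, take $b=0$ and $p=\log(1+s)$, where $s=\sqrt{1-D^2}$. By Lemma \ref{basic},
$$|\nabla p|=\frac{D|\nabla D|}{s(1+s)}\le\frac1y,$$
and $W_2=2\pi\rho-2\phi'$ on $\R$. As $\dv W=\kappa$, Lemma \ref{green} gives \eqref{upper} after division by $2\pi$.

For \eqref{lower}, take $p=\Psi(Y)$ and $b=g(Y)$, where
$$\Psi(t)=\int_0^t(\coth r-1)L(r)\dif r,\qquad g(t)=\coth t-\frac t{\sinh^2t}.$$
We first check the bounds. The expansion $L(t)=\sum_{k\ge1}2t/(t^2+\pi^2k^2)$ shows that $L(t)\le t/3$ and $L'\le1/3$. Therefore
$$0\le\Psi\le\int_0^\infty\frac{2r\dif r}{3(\e^{2r}-1)}=\frac{\pi^2}{36},\qquad 1-D^2=Y^2L'(Y)\le\frac{Y^2}3.$$
Since $\nabla u=L(Y)\nabla Y$, we have $\nabla p=(\coth Y-1)\nabla u$, and Lemma \ref{basic}(b) gives
$$|\nabla p|\le\frac{\e^{-Y}(1-D^2)}{Yy}\le\frac{Y\e^{-Y}}{3y}\le\frac1y.$$
Moreover $g'(t)=2tL(t)/\sinh^2t$, so $g$ increases from $0$ to $1$.

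Next we find the boundary values. As $D^2=1-Y^2/3+\cdots$ is analytic in $Y^2$, Lemma \ref{basic}(c) shows that $Y/y$ is smooth up to $\R$, where it equals $2\sqrt3\,\pi\rho$. The functions $\Psi$ and $g$ are analytic at $0$, with $\Psi'(0)=1/3$ and $g'(0)=2/3$. Hence $p$ and $b/y$ are smooth up to $\R$, and
$$W_2=2\sqrt3\,\pi\rho-2\phi'\quad\text{on }\R.$$

It remains to compute the divergence. By Lemma \ref{basic}(a),
$$\dv W=\frac{(1-D^2)\coth Y-g(Y)}{y^2}+\frac{g'(Y)\,\partial_yY}{y}-\frac{L(Y)|\nabla Y|^2}{\sinh^2Y}.$$
The numerator of the first term is $-Y^2L(Y)/\sinh^2Y$. The three terms thus form a square:
$$\dv W=-\frac{L(Y)}{\sinh^2Y}\Big|\nabla Y-\frac Yy\,\mathbf e_2\Big|^2=-\delta.$$
Lemma \ref{green} now gives \eqref{lower}, because $2\sqrt3\,\pi>10$.
\end{proof}

Adding tents gives a statement about intervals.

\begin{cor}
Let $I$ be a bounded interval and $k\ge2$ an integer. Let $I_k$ be obtained by removing a piece of length $2^{-k}|I|$ from each end of $I$. Then
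$$\int_I\rho\dif x\ge\frac1{\sqrt3\,\pi}\int_{I_k}\phi'\dif x-k,\qquad \int_{I_k}\rho\dif x\le\frac1\pi\int_I\phi'\dif x+2k.$$
\end{cor}

\begin{proof}
Take $I=[0,1]$ and $w_k(x)=\min(1,2^kx,2^k(1-x))_+$. Then $w_1$ is a tent, and $w_k-w_{k-1}$ is the mean of two tents. Sum the corresponding inequalities of Theorem \ref{bounds}, and use $\chi_{I_k}\le w_k\le\chi_I$.
\end{proof}

\section{Examples}

\subsection{The Paley-Wiener space and periodic intensities}
For $E=\e^{-\im az}$ we have $N(T)=\Phi(T)/\sqrt3$ for every tent. So the lower factor in Theorem \ref{bounds} is sharp.

Up to equivalence, these are the only spaces with periodic intensity for which $N(T)/\Phi(T)\to1/\sqrt3$ as $h\to\infty$. Indeed, if $\rho$ has period $\ell$, then $q(\cdot+\ell)$ and $q$ have the same Schwarzian derivative and differ by an automorphism of $\C_+$. Thus $\delta$ has period $\ell$. Unless $q$ is as in Lemma \ref{vanishing}, the integral in \eqref{lower} then grows at least linearly in $h$, while $N(T)=O(h)$. If $q$ is as in that lemma, then $\rho$ is constant, and the space is equivalent to a Paley-Wiener space by \cite[Theorem 1.9]{AMO}.

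\subsection{Lacunary nodes}\label{lacunary}
Fix $n\ge2$, and let $q(z)=\sum_{j=1}^n\lambda^j/(\lambda^j-z)$ with $\lambda>1$. By \eqref{kernel} and \eqref{parseval}, the $n-1$ zeros of the GAF are distributed as those of
$$R(x)=\sum_{j=1}^n\frac{a_j\lambda^{j/2}}{x-\lambda^j}.$$
For $1\le k\le n-1$ and $s\ne0$,
$$\lambda^{(k+1)/2}R(\lambda^{k+1/2}s)\to\frac{a_k}s-a_{k+1}\qquad\text{as }\lambda\to\infty.$$
So almost surely, for large $\lambda$, all zeros are real, and they are asymptotic to the numbers $\lambda^{k+1/2}a_k/a_{k+1}$. By dominated convergence, $\int_\R\rho\to n-1$. Since $\int_\R\phi'=\pi n$, the upper factor in Theorem \ref{bounds} is sharp.

Each ratio $a_k/a_{k+1}$ is positive with probability $1/2$. Hence, for $I=[\lambda,\lambda^n]$,
$$\int_I\rho\dif x\to\frac{n-1}2,\qquad \frac1\pi\int_I\phi'\dif x=n-1.$$
As $1/2<1/\sqrt3$, the tent in the lower bound cannot be replaced by $\chi_I$. For the upper bound, the same follows from the Airy space, where a half-line has $\int\phi'<\infty$ and $\int\rho=\infty$ \cite[Remark 3.5]{AMO}.

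\subsection{Orthogonal polynomials}\label{polynomials}
Let $\mu$ be a positive measure on $\R$ with infinite support and finite moments, and let $p_k=\gamma_kx^k+\cdots$, $\gamma_k>0$, be its orthonormal polynomials. By the Christoffel-Darboux formula, $\sum_{k<n}a_kp_k$ is distributed as the GAF of
$$E_n=\sqrt{\pi\gamma_{n-1}/\gamma_n}\,(p_{n-1}-\im p_n),$$
whose nodes are the zeros of $p_n$. Let $N_n$ be its expected number of real zeros.

Recall that a set is \emph{porous} if, for some $\beta>0$, every bounded interval $I$ contains an interval of length $\beta|I|$ that misses the set. The middle-third Cantor set is an example.

\begin{cor}\label{OP}
For every such $\mu$ and every $n\ge2$, we have $N_n\ge\sqrt{(n^2-1)/3}$. Moreover, the following holds.
\begin{itemize}
\item[(i)] $N_n/n\to1/\sqrt3$ if and only if, for each $\eps>0$, all but $o(n)$ zeros of $p_n$ are $\eps$-regular nodes of $H(E_n)$.
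\item[(ii)] If the support of $\mu$ is a finite union of nondegenerate compact intervals, and $\mu'>0$ almost everywhere on it, then $N_n/n\to1/\sqrt3$.
\item[(iii)] If the support of $\mu$ is porous, then $\liminf N_n/n>1/\sqrt3$.
\end{itemize}
\end{cor}

Part (ii) is proved in \cite[Theorem 2.1]{LPX} under two further assumptions: $\mu$ is absolutely continuous, and $\log\mu'$ is bounded outside closed sets of arbitrarily small measure.

\begin{proof}
The first claim is Theorem \ref{finite}. Part (i) follows by letting $h\to\infty$ in Theorem \ref{stability}.

For (ii), let $X$ be the support and $\nu$ its equilibrium measure, which is absolutely continuous. Put $\tau_n(x)=1/(\mu'(x)K_n(x,x))$. We use two known results, in the form in which they are quoted in the proof of \cite[Theorem 2.3]{LPX}. By Lubinsky's theorem \cite[Theorem 1.1]{Lu}, for each $r>0$,
$$\sup_{|s|,|t|\le r}\Big|\frac{K_n(x+\tau_n(x)s,\,x+\tau_n(x)t)}{K_n(x,x)}-\sinc(s-t)\Big|\to0$$
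in Lebesgue measure on $X$. By a theorem of Totik, $\liminf 1/(n\tau_n(x))\ge\nu'(x)$ for almost every $x\in X$.

Choose $X_n\subset X$ with $|X\setminus X_n|\to0$ so that, for each $r$, the above convergence is uniform for $x\in X_n$. For large $n$ and $x\in X_n$, the function $C_n(\cdot,x)$ vanishes on both sides of $x$ within distance $2\tau_n(x)$. By \eqref{corr}, there are then nodes $\omega_j\le x<\omega_{j+1}$ within that distance. It follows that $\omega_j$ is $\eps$-regular for large $n$. Also, since the zeros of $C_n(\cdot,\omega_j)$ are nodes, $\omega_{j+1}-\omega_j\le(1+o(1))\tau_n(x)$. Thus the number of $\eps$-regular nodes is at least
$$(1-o(1))\int_{X_n}\frac{\mathrm dx}{\tau_n(x)}\ge(1-o(1))\,n\int_{X_n}\min\Big(\frac1{n\tau_n},\nu'\Big)\dif x=n-o(n),$$
and (i) applies.

For (iii), fix an integer $m>3/\beta$ and $\eps<1/(\pi(m+1))$. Suppose that $\omega$ is an $\eps$-regular node, with scale $\tau$. Then $C_n(\cdot,\omega)$ changes sign in each interval $\omega+\tau(k-\frac12,k+\frac12)$, $1\le k\le m$, so each of them contains a zero of $p_n$. By porosity, some interval that misses the support contains two zeros of $p_n$. This is impossible, since a gap of the support contains at most one zero \cite[Section 3.41]{Sz}. So no node is $\eps$-regular, and Theorem \ref{stability}(i) gives $N_n\ge(1/\sqrt3+c)n-2$.
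\end{proof}

\section{Proofs of Theorems \ref{finite}, \ref{stability} and \ref{continuity}}

We begin with a standard fact.

\begin{lem}\label{mobius}
Let $M$ be an automorphism of $\C_+$. Then $M\circ q=-\widetilde A/\widetilde B$ for a Hermite-Biehler function $\widetilde A-\im\widetilde B$ with the same kernel as $E$. If $q_2=M\circ q_1$, then $H(E_1)$ and $H(E_2)$ are equivalent.
\end{lem}

\begin{proof}
Apply a matrix in $SL_2(\R)$ representing $M$ to the vector $(-A,B)$. This preserves the determinant in \eqref{kernel}, which proves the first claim. For the second, we may now assume that $q_1=q_2$. Since $A_j$ and $B_j$ have no common zeros, $(A_2,B_2)=U\cdot(A_1,B_1)$ with $U$ real entire and zero-free.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}
We apply the isoperimetric inequality to the level sets of $u$. This technique is classical for Liouville-type equations \cite{Ba}. It has been used for moduli of holomorphic functions by Nicola and Tilli \cite{NT} and Kulikov \cite{Ku}, and for moduli of Blaschke products by Kalaj \cite{Ka}.

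Let $N=\int_\R\rho$. We transfer $\Theta$, $D$ and $u$ to the unit disc by a M\"obius map. Then $\Theta$ is a Blaschke product of degree $n$, and it has $n-1$ critical points in the disc, counted with multiplicity. For $t>0$, let $\Omega_t=\{u>t\}$, with the critical points included. Let $V(t)$ and $P(t)$ be its hyperbolic area and perimeter, and put
$$J(t)=\int_{\partial\Omega_t}|\nabla u|\,|\mathrm d\zeta|.$$

We first find the behaviour of $V$ and $J$ as $t\to0$. By Lemma \ref{basic}(c) and conformal invariance, the function $\sigma=\sqrt{1-D^2}/(1-|\zeta|^2)$ is smooth and positive on the closed disc, and
$$\int_0^{2\pi}\sigma(\e^{\im\vartheta})\dif\vartheta=\pi N.$$
(At the point corresponding to $\infty$, apply the lemma to the finite Blaschke product $\Theta(-1/z)$ of $\C_+$.) Thus, uniformly in $\vartheta$ as $r\to1$,
$$u(r\e^{\im\vartheta})\sim2\sigma^2(1-r)^2,\qquad |\nabla u|\sim-\partial_ru\sim4\sigma^2(1-r).$$
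In particular, every $\Omega_t$ is relatively compact. For small $t$, it is bounded by a single curve $r=r_t(\vartheta)$ with $1-r_t\sim\sqrt{t/2}\,/\sigma$. Since $V=\int_0^{2\pi}2r_t^2(1-r_t^2)^{-1}\dif\vartheta$, we obtain
\begin{equation}\label{asymptotics}
V(t)\sim\pi N\sqrt{2/t},\qquad J(t)\sim2\pi N\sqrt{2t}\qquad\text{as } t\to0.
\end{equation}

The function $D^2$ is a nonconstant rational function of $\Re\zeta$ and $\Im\zeta$. So its level sets have measure zero, and it has finitely many critical values. At a critical point $\zeta_0$ of $\Theta$ of multiplicity $m$, the function $u+m\log|\zeta-\zeta_0|$ is smooth. For every regular value $t$ of $u$, Lemma \ref{basic}(a) and Green's formula therefore give
\begin{equation}\label{flux}
J(t)=2\pi(n-1)-\int_{\Omega_t}(1-\e^{-2u})\dif V,
\end{equation}
where $\mathrm dV$ is hyperbolic area. We use \eqref{flux} to define $J$ at the remaining values. Then $V$ and $J$ are continuous. At regular values they are smooth, and $(V+J)'=\e^{-2t}V'$.

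The hyperbolic isoperimetric inequality, see \cite{Os}, states that $P^2\ge V^2+4\pi V$, with equality only for a disc. Together with the coarea formula and the Cauchy-Schwarz inequality, it gives
\begin{equation}\label{isoperimetric}
-V'J\ge P^2\ge V^2+4\pi V
\end{equation}
at regular values. Now consider
$$\Lambda(t)=(V+J+2\pi)^2-\e^{-2t}(V^2+4\pi V).$$
By \eqref{isoperimetric},
$$\Lambda'=2\e^{-2t}\big(V'J+V^2+4\pi V\big)\le0$$
outside a finite set, so $\Lambda$ is nonincreasing. As $t\to\infty$, we have $V\to0$ and $J\to2\pi(n-1)$, whence $\Lambda\to4\pi^2n^2$. As $t\to0$, \eqref{asymptotics} gives
\begin{align*}
\Lambda&=(1-\e^{-2t})(V^2+4\pi V)+2J(V+2\pi)+J^2+4\pi^2\\
&\to4\pi^2N^2+8\pi^2N^2+4\pi^2.
\end{align*}
Hence $3N^2+1\ge n^2$, which is the desired inequality.

If equality holds, then $\Lambda$ is constant, and $\Omega_t$ is a disc for every regular value $t$. These sets shrink to the critical set of $\Theta$ as $t\to\infty$. So there is only one critical point, and it has multiplicity $n-1$. Let $w$ be the corresponding point of $\C_+$. Up to an automorphism of the disc, $\Theta(z)$ is then equal to $((z-w)/(z-\bar w))^n$. By Lemma \ref{mobius}, $H(E)$ is equivalent to $H((z-\bar w)^n)$.

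Conversely, equivalent spaces have the same intensity. For $E=(z-\bar w)^n$, formula \eqref{AMOformula} gives
$$\rho(x)=\sqrt{\frac{n^2-1}3}\;\frac{\Im w}{\pi|x-w|^2},$$
and equality holds. \qed

\subsection{Proof of Theorem \ref{continuity}}
Differentiating \eqref{corr} shows that $v(s)=(s-t)C(s,t)$ solves
\begin{equation}\label{hill}
v''+\tfrac12(Sq)\,v=0,\qquad v(t)=0,\quad v'(t)=1.
\end{equation}
Moreover, $C(s,t)$ is the mean of $v'$ between $t$ and $s$. By \eqref{AMOformula} and continuous dependence on the coefficient, (ii) implies (iii). Clearly (ii) also implies (i).

Assume now (i) or (iii), and fix $x_0\in I$. Choose $J=[x_0-2r,x_0+2r]\subset I$ so that $\int_J\rho^E<1/2$ and $C>1/2$ on $J\times J$. We claim that $q_n$ is injective on $J$ for large $n$. Indeed, if $q_n(s)=q_n(t)$ for distinct $s,t\in J$, then $C_n(s,t)=0$, which (iii) excludes. Also, $F_n(s)$ and $F_n(t)$ are then independent, so they have opposite signs with probability $1/2$. This gives $\int_J\rho^{E_n}\ge1/2$, which (i) excludes.

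It follows that $q_n$ omits a value of $\R\cup\{\infty\}$ on $J$. So for a suitable automorphism $M$, the function $f=M\circ q_n$ has no pole in $J$. Its Nevanlinna representation gives
$$\frac{f(z)-f(w)}{z-w}=c+\int_{\R\setminus J}\frac{\mathrm d\nu(t)}{(t-z)(t-w)},\qquad c\ge0,\quad\nu\ge0.$$
For $z,w$ in the disc $O=\{|z-x_0|<r\}$, the integrand has argument in $(-\pi/3,\pi/3)$. Hence $f$ is univalent in $O$. The Kraus-Nehari bound for univalent functions \cite{Ne} yields
$$|Sq_n(z)|=|Sf(z)|\le\frac{6r^2}{(r^2-|z-x_0|^2)^2},\qquad z\in O.$$

So the functions $Sq_n$ form a normal family in $O$. Let $\Sigma$ be the limit of a subsequence. Under (i), formula \eqref{AMOformula} shows that $\sqrt\Sigma$ and $\sqrt{Sq}$ have the same integral over each compact subinterval of $O\cap\R$. Under (iii), the function $(s-x_0)C(s,x_0)$ solves \eqref{hill} also with $\Sigma$ in place of $Sq$. In both cases $\Sigma=Sq$. Thus $Sq_n\to Sq$ locally uniformly in $O$, and (ii) follows.

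For the last assertion, take $x_0$ different from the poles of $q$. Choose automorphisms $M_n$ such that $M_n\circ q_n$ has the same value and the same first two derivatives at $x_0$ as $q$. Then $M_n\circ q_n$ is a quotient of two solutions of $v''+\frac12(Sq_n)v=0$ whose initial data at $x_0$ do not depend on $n$. Hence $M_n\circ q_n\to q$ in a complex neighbourhood of $x_0$. The self-maps of $\C_+$ form a normal family, so the convergence extends to $\C_+$. By Lemma \ref{mobius} and \eqref{kernel}, we may take $U_n=B/\widetilde B_n$. \qed

\begin{rem}
For a constant sequence, the maps $M_n$ in this proof do not depend on $n$. So if $\rho^{E_1}=\rho^{E_2}$ on some interval, then $q_2=M\circ q_1$, and Lemma \ref{mobius} recovers \cite[Theorem 1.9]{AMO}.
\end{rem}

\subsection{Proof of Theorem \ref{stability}}
For part (i), we attach disjoint boxes in $\C_+$ to the nodes. We then show that a node is regular if $\delta$ has little mass in its own box and in those of its neighbours.

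For a holomorphic self-map $f$ of $\C_+$, put
$$\theta_f(z)=\frac12\Big(1+\frac{y\Re f'(z)}{\Im f(z)}\Big).$$
By \eqref{parseval},
\begin{equation}\label{theta}
\theta_q(z)=\Big(\sum_l\frac{m_l(x-\omega_l)^2}{|z-\omega_l|^4}\Big)\Big/\Big(\sum_l\frac{m_l}{|z-\omega_l|^2}\Big).
\end{equation}
In particular, $\theta_q(\omega_j+\im y)\to0$ as $y\to0$. Define
$$r_j=\inf\{y>0:\theta_q(\omega_j+\im y)=1/10\}\in(0,\infty].$$
If $r_j<\infty$, let
$$Q_j^\pm=\{0<\pm(x-\omega_j)<r_j/4,\ r_j<y<2r_j\},\qquad d_j=\min_\pm\iint_{Q_j^\pm}\delta\dif x\dif y.$$

\begin{lem}\label{separation}
If $j\ne k$, then $\min(r_j,r_k)<|\omega_j-\omega_k|$. The boxes $Q_j^\pm$ are pairwise disjoint.
\end{lem}

\begin{proof}
By scaling, let $\{\omega_j,\omega_k\}=\{0,1\}$. If $r_j,r_k\ge1$, then $\theta_q\le1/10$ at both $\im$ and $1+\im$. By \eqref{theta},
$$\sum_lm_l\big(\psi(\omega_l)+\psi(\omega_l-1)\big)\le0,\qquad\text{where }\psi(t)=\frac{9t^2-1}{(1+t^2)^2}.$$
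However, $\psi\ge-1$ everywhere, $\psi>0$ for $|t|>1/3$, and $\psi>1$ for $2/3\le|t|\le4/3$. So every term of the sum is positive, a contradiction.

If boxes of two different nodes meet and $r_j\le r_k$, then $r_k<2r_j$. This gives $|\omega_j-\omega_k|<3r_j/4$, which contradicts the first claim.
\end{proof}

Let $a>0$ be the solution of $2a/\sinh2a=4/5$, and put
$$f_*(z)=-\tanh(a)\cot az,\qquad \lambda=\pi/a.$$
Then $f_*(\im)=\im$. For real $t$, a direct computation gives
\begin{equation}\label{thetacot}
\begin{aligned}
\theta_{f_*}(t+\im y)&=\frac12\Big(1-\frac{2ay}{\sinh2ay}\Big)&&\text{if }t\in\lambda\Z,\\
\lim_{y\to0}\theta_{f_*}(t+\im y)&=1&&\text{if }t\notin\lambda\Z.
\end{aligned}
\end{equation}
The first expression is strictly increasing in $y$ and equals $1/10$ at $y=1$.

In the next two lemmas we consider sequences of spaces, and we omit the index $n$ from $\omega_j$, $r_j$ and $d_j$.

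\begin{lem}\label{one node}
Suppose that in each space $H(E_n)$ a node $\omega_j$ with $r_j<\infty$ is chosen, and that $d_j\to0$. Let $f_n(z)=\alpha_nq_n(\omega_j+r_jz)+\beta_n$, where $\alpha_n>0$ and $\beta_n\in\R$ are such that $f_n(\im)=\im$. Then $f_n\to f_*$ locally uniformly in $\C_+$, and every point of $\lambda\Z$ is a limit of poles of $f_n$.
\end{lem}

\begin{proof}
The $f_n$ form a normal family. The limit $f$ of any convergent subsequence satisfies
$$f(\im)=\im,\qquad\theta_f(\im)=\tfrac1{10},\qquad\theta_f(\im y)\le\tfrac1{10}\quad\text{for }0<y\le1.$$
A constant has $\theta_f=1/2$. An automorphism with pole $t$ has $\theta_f(\im y)=t^2/(t^2+y^2)$, which is read as $1$ if $t=\infty$. Neither is compatible with these conditions.

So $\delta$ is defined for $f$, and away from the critical points of $f$ it is the pointwise limit of the functions $\delta$ of the $f_n$. By Fatou's lemma, it vanishes on an open set. Lemma \ref{vanishing} gives $f(z)=\beta-\alpha\cot(a'z-\gamma)$. As in \eqref{thetacot}, the third condition forces a pole at $0$, and the second then forces $a'=a$. The first gives $f=f_*$.

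The claim about poles holds because locally uniform convergence of self-maps of $\C_+$ implies vague convergence of their Nevanlinna measures.
\end{proof}

Convergence in $\C_+$ does not exclude additional nodes with very small weights $m_l$. To rule these out, we use several consecutive nodes.

\begin{lem}\label{many nodes}
For each $\eps>0$ there is an integer $\ell\ge1$ such that the following holds in every de Branges space. If the nodes $\omega_{k-\ell},\dots,\omega_{k+\ell}$ exist, and all of them satisfy $r_j<\infty$ and $d_j\le1/\ell$, then $\omega_k$ is $\eps$-regular.
\end{lem}

\begin{proof}
Otherwise there is a counterexample $H(E_n)$ for each $\ell=n$, and we number the nodes so that $k=0$. Lemma \ref{one node} applies for each fixed $j$. We claim that
\begin{equation}\label{clock}
\frac{\omega_{j+1}-\omega_j}{r_j}\to\lambda,\qquad\frac{r_{j+1}}{r_j}\to1.
\end{equation}
By passing to subsequences, and by symmetry, we may assume that $r_j\le r_{j+1}$. Let $f_n$ be the rescaling at $\omega_j$. Its smallest positive pole is $t_n=(\omega_{j+1}-\omega_j)/r_j$. Lemmas \ref{separation} and \ref{one node} give $1<t_n\le\lambda+o(1)$. By the definition of $r_{j+1}$,
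$$\theta_{f_n}(t_n+\im y)\le\tfrac1{10}\qquad\text{for }0<y\le r_{j+1}/r_j.$$
Letting $n\to\infty$, the second line of \eqref{thetacot} shows that every limit point of $t_n$ lies in $\lambda\Z$. So $t_n\to\lambda$. The first line then shows that $\limsup r_{j+1}/r_j\le1$. This proves \eqref{clock}.

Let now $f_n$ be the rescaling at $\omega_0$, and put $g_n(z)=f_n(\lambda z)/\tanh a$. Then $g_n\to-\cot\pi z$ in $\C_+$. By \eqref{clock}, the consecutive poles $s_j$ of $g_n$ satisfy $s_j\to j$ for each $j$. By \eqref{parseval}, there are weights $\widetilde m_j>0$ with
$$g_n'(z)=\sum_j\frac{\widetilde m_j}{(z-s_j)^2},\qquad \Im g_n(\im)=\sum_j\frac{\widetilde m_j}{1+s_j^2}.$$
The second sum is bounded in $n$. So on each compact subset of $\C\setminus\Z$, the derivatives $g_n'$ are uniformly bounded for large $n$. By Vitali's theorem, $g_n\to-\cot\pi z$ locally uniformly on $\C\setminus\Z$. The maximum principle, applied to $(z-s_j)g_n(z)$, then shows that $1/g_n\to-\tan\pi z$ uniformly near each integer $j$.

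It follows that $Sg_n\to2\pi^2$ locally uniformly on $\R$. By \eqref{AMOformula}, the intensities associated with $E_n(\omega_0+\lambda r_0z)$ converge to that of $\e^{-\im\pi z}$. By Theorem \ref{continuity}, their normalized kernels converge locally uniformly to $\sinc(s-t)$. So $\omega_0$ is $\eps$-regular for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}(i)]
Let $\ell$ be given by Lemma \ref{many nodes}. Let $\mathcal B$ be the set of nodes in $(x_0-h,x_0+h)$ with $r_j>h/2$ or $d_j>1/\ell$. By Lemma \ref{separation}, at most four of them have $r_j>h/2$. For each of the others, the box $Q_j^\pm$ on the side of $x_0$ lies in $\Pi$, and $T\ge T(\omega_j)/2$ on it. As the boxes are disjoint,
$$\sum_{\omega\in\mathcal B}T(\omega)\le4+2\ell\iint_\Pi T\delta\dif x\dif y.$$

Consider the nodes in the interval $I_s=\{T>s\}$, where $0<s<1$, and leave out the first $\ell$ and the last $\ell$. By Lemma \ref{many nodes}, each remaining node that is not $\eps$-regular is within $\ell$ places of a node in $\mathcal B\cap I_s$. So $I_s$ contains at most $(2\ell+1)\#(\mathcal B\cap I_s)+2\ell$ nodes that are not $\eps$-regular. Integrating in $s$ gives
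$$\Phi_\eps(T)\le(2\ell+1)\Big(5+2\ell\iint_\Pi T\delta\dif x\dif y\Big).$$
By \eqref{lower}, and since $5<4\sqrt3\,\pi\ell$, we conclude that
$$\Phi_\eps(T)\le4\sqrt3\,\pi\ell(2\ell+1)\Big(N(T)-\frac{\Phi(T)}{\sqrt3}+2\Big).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}(ii)]
We may assume that $\gamma=1-1/\sqrt3-\eta$ is positive. For $E=\e^{-\im\pi z}$, the function $G+\log(1+\sqrt{1-D^2})$ depends only on $y$. Its derivative is $2\pi(1/\sqrt3-1)$ at $0$ and tends to $0$ at infinity. So its second derivative $\kappa_*$ has integral $2\pi(1-1/\sqrt3)$ over $(0,\infty)$, and we can fix $R>1$ with
$$\int_{1/R}^R\kappa_*(y)\dif y>2\pi\gamma.$$

We claim that if $\eps$ is small enough, depending only on $\eta$, then every $\eps$-regular node has a neighbouring node on each side, and each of the two adjacent gaps $I$ satisfies
\begin{equation}\label{gap}
\iint_{I\times(0,2R|I|)}\kappa\dif x\dif y\ge2\pi\gamma.
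\end{equation}
To see this, take any sequence of spaces with $1/n$-regular nodes, rescaled so that $\omega=0$ and $\tau=1$. Then $C_n(s,t)\to\sinc(s-t)$ locally uniformly. The nodes other than $0$ are exactly the zeros of $C_n(\cdot,0)$. So the two neighbours of $0$ exist for large $n$ and tend to $\pm1$. By Theorem \ref{continuity}, $M_n\circ q_n\to-\cot\pi z$ in $\C_+$, and hence $\kappa_n\to\kappa_*$ locally uniformly. As $\kappa_n\ge0$, \eqref{gap} holds for large $n$. This proves the claim.

Now discard the last node $\le x_0$ and the first node $>x_0$. To each other $\eps$-regular node $\omega$ with $T(\omega)>0$, assign the adjacent gap on the side of $x_0$. These gaps are distinct, and $T\ge T(\omega)$ on the gap assigned to $\omega$. At most $4R$ of them are longer than $h/(2R)$. For the others, the rectangles in \eqref{gap} are disjoint and lie in $\Pi$. Therefore
$$\frac1{2\pi}\iint_\Pi T\kappa\dif x\dif y\ge\gamma\big(\Phi(T)-\Phi_\eps(T)-4R-3\big).$$
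Inserting this in \eqref{upper} gives the result with $c'=4R+5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMO} J. Antezana, J. Marzo and J.-F. Olsen, \emph{Zeros of random functions generated with de Branges kernels}, Int. Math. Res. Not. (2017), no. 8, 2284--2299. Numbering as in arXiv:1504.01769.

\bibitem{Ba} C. Bandle, \emph{Isoperimetric inequalities and applications}, Pitman, 1980.

\bibitem{Be} A. F. Beardon, \emph{The Schwarz-Pick lemma for derivatives}, Proc. Amer. Math. Soc. 125 (1997), 3255--3256.

\bibitem{dB} L. de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.

\bibitem{DNV} Y. Do, O. Nguyen and V. Vu, \emph{Random orthonormal polynomials: local universality and expected number of real roots}, arXiv:2012.10850.

\bibitem{ELS} B. Eichinger, M. Luki\'c and B. Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

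\bibitem{ELW} B. Eichinger, M. Luki\'c and H. Woracek, \emph{Necessary and sufficient conditions for universality limits}, arXiv:2409.18045.

\bibitem{Fe} N. D. Feldheim, \emph{Zeroes of Gaussian analytic functions with translation-invariant distribution}, Israel J. Math. 195 (2013), 317--345.

\bibitem{Ka} D. Kalaj, \emph{A sharp estimate of area for sublevel-set of Blaschke products}, arXiv:2407.19539.

\bibitem{KR} D. Kraus and O. Roth, \emph{Critical points, the Gauss curvature equation and Blaschke products}, arXiv:1109.4711.

\bibitem{Ku} A. Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. 32 (2022), 938--949.

\bibitem{Lu} D. S. Lubinsky, \emph{Bulk universality holds in measure for compactly supported measures}, J. Anal. Math. 116 (2012), 219--253.

\bibitem{LPX} D. S. Lubinsky, I. E. Pritsker and X. Xie, \emph{Expected number of real zeros for random linear combinations of orthogonal polynomials}, Proc. Amer. Math. Soc. 144 (2016), 1631--1642; arXiv:1503.06376.

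\bibitem{LPX2} D. S. Lubinsky, I. E. Pritsker and X. Xie, \emph{Expected number of real zeros for random orthogonal polynomials}, arXiv:1507.01258.

\bibitem{Ne} Z. Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. 55 (1949), 545--551.

\bibitem{NT} F. Nicola and P. Tilli, \emph{The Faber-Krahn inequality for the short-time Fourier transform}, Invent. Math. 230 (2022), 1--30.

\bibitem{Os} R. Osserman, \emph{The isoperimetric inequality}, Bull. Amer. Math. Soc. 84 (1978), 1182--1238.

\bibitem{So} M. Sodin, \emph{Zeros of Gaussian analytic functions}, Math. Res. Lett. 7 (2000), 371--381.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
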